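\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact conditions and a tight bound for dissipation induced information scrambling in a collision model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the all-optical collision model in which Li, Li and Jin observed numerically that dissipation can make the tripartite mutual information negative. For a pure Gaussian environment and generic collision angles, we prove that scrambling occurs if and only if the second system mode, which need not be Gaussian, differs from the environmental state by more than a displacement. Scrambling then recurs forever, in a fraction of the steps that we determine exactly. This fraction is independent of the collision angles, and hence of the non-Markovianity. For a mixed environment it is zero or one, apart from a boundary case. We also find sharp thresholds for scrambling at all times. Finally, for a pure Gaussian system, we show that the infimum of the tripartite mutual information is minus the entropy of the auxiliary mode, half of the value allowed for general states.
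\end{abstract}
\maketitle

\section{Introduction}

Information written into one part of a quantum system is said to be {\it scrambled} when the dynamics moves it into correlations that no single part reveals. Scrambling is often probed by out-of-time-order correlators. An operator-independent probe is the tripartite mutual information (TMI) \cite{hosur,iyoda}. It is negative when two parts together hold more information about a reference than the sum of what they hold separately.

The TMI of a pure tripartite state vanishes. For such a state, a negative value can therefore be created only by an environment. Noise-induced negative TMI has been found in spin chains \cite{sur,han}, where memory was seen to prolong it \cite{han}. In closed bosonic systems, large negative values have been found for random Gaussian dynamics of many modes \cite{mollabashi}.

A {\it collision model} (CM) \cite{ciccarello} is well suited to this problem, since the state and the memory of the environment can be set separately \cite{jin,camasca}. Li, Li and Jin studied scrambling in an optical CM in Ref.~\cite{li2020}. In Ref.~\cite{li2022}, which is the closest work to ours, they isolated the role of dissipation by using only two system modes. They found transient negative TMI for several environments and a crossover as a squeezing angle is varied, and they saw no explicit link to non-Markovianity. These conclusions rest on numerical curves for selected parameters and finite times. To our knowledge, no necessary and sufficient condition for the effect, and no tight bound on its size, has been given.

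Here we obtain both for the model of Ref.~\cite{li2022}, with the von Neumann entropy and with memory included. The effect turns out not to be confined to early times. In a pure environment, any mismatch between the second system mode and the environment makes the TMI negative in a positive fraction of all steps. This fraction is an explicit function of one number. The crossover of Ref.~\cite{li2022} resolves into three sharp thresholds, the first of which lies at zero angle. We also determine exactly how negative dissipation can make the TMI.

Section~\ref{model} recalls the CM. In Sec.~\ref{formalism} we reduce its dynamics to one complex amplitude and write the TMI as a single integral. Section~\ref{results} contains the four results, and Sec.~\ref{summary} is a summary. The longer derivations are in the Appendix.

\section{Collision model}
\label{model}

The model \cite{li2022} has an isolated auxiliary mode $A$, two system modes $B$ and $C$, and two chains of environmental modes $E^B_j$ and $E^C_j$. Each collision is a beam splitter (BS) with scattering matrix
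\begin{equation}
\mathcal S(\theta)=\begin{pmatrix}\sin\theta&\cos\theta\\-\cos\theta&\sin\theta\end{pmatrix}.
\end{equation}
Step $L=1$ applies $\mathcal S(\theta_{ss})$ to $(B,C)$. Step $L+1$ applies, for $X=B,C$,
\begin{description}
\item[(1)] $\mathcal S(\theta_{ee})$ to $(E^X_{L-1},E^X_L)$, if $L\ge2$;
\item[(2)] $\mathcal S(\theta_{se})$ to $(X,E^X_L)$;
\item[(3)] $\mathcal S(\theta_{ss})$ to $(B,C)$.
\end{description}
We take $0<\theta_{ss},\theta_{se}<\pi/2$ and $0<\theta_{ee}\le\pi/2$, and write
\begin{equation}
\begin{gathered}
r=\sin\theta_{se},\quad t=\cos\theta_{se},\quad \mu=\cos\theta_{ee},\\
\omega=\sin\theta_{ss}+i\cos\theta_{ss}.
\end{gathered}
\end{equation}
The environment has no memory when $\mu=0$.

Covariance matrices are normalized so that the vacuum has covariance $I$. Modes $A$ and $B$ start in a two-mode squeezed vacuum. Its diagonal blocks are $aI$ and its off-diagonal blocks are $\sqrt{a^2-1}\,Z$, where $Z=\diag(1,-1)$ and $a=2n_B+1>1$.

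Mode $C$ is initially independent of $AB$ and has covariance $V_C$. A displacement of $C$ acts on the outputs as a product of local unitaries, so we set its mean to zero. Its photon number is $n_C$. The environmental modes are independent zero-mean Gaussian states, and $E_j^B$ and $E_j^C$ have the same covariance $V_j$. Unless stated otherwise, $C$ is Gaussian and $V_j=V_E$ for all $j$, with photon number $n_E$.

\section{The formalism}
\label{formalism}

\subsection{Effective channel}

Group the annihilation operators into doublets $\bm b=(\hat a_B,\hat a_C)^{\rm T}$ and $\bm e_j=(\hat a_{E_j^B},\hat a_{E_j^C})^{\rm T}$. Collisions (1) and (2) mix doublets with scalar coefficients, while collision (3) rotates $\bm b$. Every coefficient is therefore a multiple of a plane rotation. We represent it by a complex number, so that $\mathcal S(\theta_{ss})$ becomes $\omega$. After $L$ steps,
\begin{equation}
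\bm b_L=g_L\bm b+\sum_j c_{Lj}\bm e_j,\qquad |g_L|^2+\sum_j|c_{Lj}|^2=1.
\end{equation}
Define
\begin{equation}
\eta_L=|g_L|^2,\qquad \tau_L=\cos^2(\arg g_L).
\end{equation}
For $L\ge2$ the newest doublet has a nonzero coefficient, so $\eta_L<1$.

A rotation of $\bm e_j$ leaves its covariance $V_j\oplus V_j$ unchanged. The added noise thus has covariance $(1-\eta_L)(V_E\oplus V_E)$. For any input state, the network is consequently equivalent to two identical attenuators, with transmittance $\eta_L$ and environment $V_E$, followed by one BS with intensity ratio $\tau_L:(1-\tau_L)$. If the $V_j$ differ, the same holds with
\begin{equation}
V_E=\sum_j|c_{Lj}|^2V_j/(1-\eta_L).
\label{Veff}
\end{equation}

We call a step $L\ge2$ {\it active} if $\eta_L>0$ and $0<\tau_L<1$. At any other step with $L\ge 2$, one system mode is uncorrelated with the remaining two modes, and the TMI is zero. Since $g_2=r\omega^2$, every $(\eta,\tau)\in(0,1)^2$ occurs at $L=2$ for suitable angles.

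\subsection{Memory of the dissipative channel}
\label{memory}

As in the Markovian embedding of Ref.~\cite{camasca}, we follow the system together with the last environmental doublet that it met. Let $h_L$ be the coefficient of the initial $\bm b$ in that doublet. Then $(g_1,h_1)=(\omega,0)$, and each step multiplies the column $(g,h)^{\rm T}$ by
\begin{equation}
\mathcal T=\begin{pmatrix}\omega&0\\0&1\end{pmatrix}
\begin{pmatrix}r&t\\-t&r\end{pmatrix}
\begin{pmatrix}1&0\\0&-\mu\end{pmatrix}.
\end{equation}
The eigenvalues $\lambda_\pm$ of $\mathcal T$ solve
\begin{equation}
\lambda(\lambda+r\mu)=\omega(r\lambda+\mu).
\label{char}
\end{equation}
The matrix $\mathcal T$ shortens every vector with $h\ne0$, and $(1,0)^{\rm T}$ is not an eigenvector. Hence $|\lambda_\pm|<1$.

The two moduli are different. For $\mu=0$ the roots are $r\omega$ and $0$. For $\mu>0$, equal moduli would make $(\lambda_++\lambda_-)^2/(\lambda_+\lambda_-)$ real, but its imaginary part is $-r^2(1-\mu^2)\cos\theta_{ss}/\mu\ne0$. Taking $|\lambda_+|>|\lambda_-|$, we have
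\begin{equation}
g_L=\omega\,\frac{(r\omega-\lambda_-)\lambda_+^{L-1}-(r\omega-\lambda_+)\lambda_-^{L-1}}{\lambda_+-\lambda_-}.
\end{equation}
The first coefficient is nonzero, because $r\omega$ solves Eq.~(\ref{char}) only if $\mu=0$, and then it is $\lambda_+$. So $\eta_L$ decays as $|\lambda_+|^{2L}$, and
\begin{equation}
\arg g_L=L\arg\lambda_++{\rm const}+o(1).
\label{phase}
\end{equation}
Since $|\lambda_+\lambda_-|=\mu$, we have $|\lambda_+|^2>\mu$. Strong memory thus forces slow decay.

We call the angles {\it generic} if $(\arg\lambda_+)/\pi$ is irrational. By Weyl's theorem, the phases (\ref{phase}) are then equidistributed modulo $2\pi$.

For every pair $(\theta_{se},\theta_{ee})$, all but countably many $\theta_{ss}$ are generic. To see this, fix $\arg\lambda$. The squared modulus of Eq.~(\ref{char}) is a monic quartic equation for $|\lambda|$, so it has at most four solutions. Each nonzero solution determines $\omega$, because the two sides of Eq.~(\ref{char}) cannot both vanish for $\lambda\neq0$.

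\subsection{Tripartite mutual information}

With $I_2(A{:}X)=S(A)+S(X)-S(AX)$, the TMI is
\begin{equation}
I_3=I_2(A{:}B)+I_2(A{:}C)-I_2(A{:}BC).
\end{equation}
As in Ref.~\cite{li2022}, scrambling means $I_3<0$. This criterion counts classical as well as quantum correlations \cite{han}. We use the functions
\begin{equation}
\begin{gathered}
\ell(x)=-x\ln x,\qquad f(n)=\ell(n)-\ell(n+1),\\
G(d)=f\big(\tfrac12\sqrt{1+d}-\tfrac12\big).
\end{gathered}
\end{equation}
A symplectic eigenvalue $\sqrt{1+d}$ contributes $G(d)$ to the entropy.

The entropy of an $N$-mode Gaussian state has the representation \cite{rubboli}
\begin{equation}
S=N\ln\frac e2+\frac12\int_0^1\ln\det(V+iu\Omega)\,du,
\label{entropy}
\end{equation}
where $\Omega$ is the symplectic form. It follows by direct integration, since the determinant is the product of the factors $1+d-u^2$. Equation~(\ref{entropy}) allows us to use Schur complements, a standard tool for log-determinant entropies \cite{lami}.

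For $0<u<1$, put $s=1-u^2$ and define the positive $2\times2$ matrices
\begin{equation}
P=aI+iu\Omega,\quad Q=V_C+iu\Omega,\quad R=V_E+iu\Omega.
\end{equation}
We write $|U|=\det U$. The associated bilinear form is $\langle U,U'\rangle=\frac12(\tr U\tr U'-\tr UU')$. For positive matrices,
\begin{equation}
\langle U,U'\rangle=\tfrac12|U|\tr(U^{-1}U')\ge\sqrt{|U||U'|},
\label{amgm}
\end{equation}
with equality only if $U'\propto U$. We need the following products:
\begin{equation}
\begin{aligned}
\alpha&=|P|=\alpha_0+s,&\alpha_0&=a^2-1,\\
\beta&=\langle P,Q\rangle=\beta_0+s,&\beta_0&=\tfrac a2\tr V_C-1,\\
\gamma&=\langle P,R\rangle=\gamma_0+s,&\gamma_0&=\tfrac a2\tr V_E-1,\\
\chi&=\langle Q,R\rangle=\chi_0+s,&\chi_0&=\langle V_C,V_E\rangle-1,\\
\nu&=|R|=\nu_0+s,&\nu_0&=|V_E|-1.
\end{aligned}
\end{equation}
Here $\alpha_0,\beta_0,\gamma_0>0$ and $\chi_0,\nu_0\ge0$. By Eq.~(\ref{amgm}), $\chi_0=0$ exactly when $V_C=V_E$ and this state is pure.

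Consider a mode that contains $B$, $C$ and the environment with intensities $x$, $y$ and $z=1-x-y$. Its block of $V+iu\Omega$ is $xP+yQ+zR$. Because $ZP^{-1}Z=P/\alpha$, taking the Schur complement with respect to $A$ replaces $P$ by $\kappa P$, where
\begin{equation}
\kappa=s/\alpha\in(0,1).
\end{equation}
The mutual information between this mode and $A$ is therefore
\begin{equation}
\mathcal I(x,y)=\frac12\int_0^1\ln\frac{|xP+yQ+zR|}{|x\kappa P+yQ+zR|}\,du.
\label{Iint}
\end{equation}
In particular, $S(A)=\frac12\mathcal I(1,0)=-\frac12\int_0^1\ln\kappa\,du$.

Expanding the determinants, the numerator in Eq.~(\ref{Iint}) is $s+d$ and the denominator is $(s+d_+)(s+d_-)/\alpha$. Here $d_+\ge d_-\ge0$, and
\begin{equation}
\begin{gathered}
W=y^2(|V_C|-1)+2yz\chi_0+z^2\nu_0,\\
d=W+x(x\alpha_0+2y\beta_0+2z\gamma_0),\\
d_++d_-=d+(1-2x)\alpha_0,\qquad d_+d_-=\alpha_0W.
\end{gathered}
\label{roots}
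\end{equation}
This gives the closed form
\begin{equation}
\mathcal I(x,y)=G(\alpha_0)+G(d)-G(d_+)-G(d_-).
\label{Iclosed}
\end{equation}
The final BS does not change $I_2(A{:}BC)$. With $\bar\tau=1-\tau$, we obtain
\begin{equation}
I_3(\eta,\tau)=\mathcal I(\eta\tau,\eta\bar\tau)+\mathcal I(\eta\bar\tau,\eta\tau)-\mathcal I(\eta,0).
\label{I3}
\end{equation}

A second form is useful for inequalities. Put $w=\tau\bar\tau$, $\zeta=(1-\eta)/\eta$, and
\begin{equation}
X=P+\zeta R,\quad X'=\kappa P+\zeta R,\quad Y=Q+\zeta R.
\end{equation}
Equations~(\ref{Iint}) and (\ref{I3}) give
\begin{gather}
I_3=\frac12\int_0^1[\Psi(X)-\Psi(X')]\,du,\label{Psi}\\
\Psi(U)=\ln\frac{|\tau U+\bar\tau Y||\bar\tau U+\tau Y|}{|U||Y|}=\psi(\sigma_1)+\psi(\sigma_2).\nonumber
\end{gather}
Here $\sigma_{1,2}$ are the eigenvalues of $Y^{-1}U$, and
\begin{equation}
\psi(\sigma)=\ln[1+w(\sigma-1)^2/\sigma].
\end{equation}
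For $w>0$ and $\sigma>\sigma'>0$,
\begin{equation}
\operatorname{sgn}[\psi(\sigma)-\psi(\sigma')]=\operatorname{sgn}(\sigma\sigma'-1).
\label{sign}
\end{equation}

\section{Results and discussions}
\label{results}

We first ask how often the information is scrambled. This is measured by the fraction
\begin{equation}
F=\lim_{L_0\to\infty}\frac{\#\{L\le L_0:\ I_3<0\text{ at step }L\}}{L_0}.
\end{equation}
We then turn to statements that hold at every step.

\subsection{Pure environment}

Let $|V_E|=1$, and define the {\it mismatch}
\begin{equation}
m=\frac{\chi_0}{\gamma_0}=\frac{\tr(V_E^{-1}V_C)-2}{a\tr V_E-2}.
\end{equation}
It vanishes only when $C$ is in the environmental state. For a vacuum environment, $m=n_C/n_B$. Let $m_*\approx0.294$ be the solution of $f(m_*)=\ln2$, and let
\begin{equation}
\Phi_m(\tau)=\ell(\tau+m\bar\tau)+\ell(\bar\tau+m\tau)-\ell(m\tau)-\ell(m\bar\tau).
\end{equation}

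{\bf Result 1.} {\it Let $C$ be in any state, Gaussian or not, with $\langle\hat n^2\rangle<\infty$. If $m=0$, then $I_3>0$ at every active step, for all angles. If $m>0$ and the angles are generic, then $F$ exists and
\begin{equation}
F=\begin{cases}\dfrac4\pi\arcsin\sqrt{\tau_*},&0<m<m_*,\\[6pt]1,&m\ge m_*,\end{cases}
\label{F}
\end{equation}
where $\tau_*$ is the unique zero of $\Phi_m$ in $(0,1/2)$. In particular, for generic angles, scrambling occurs if and only if $m>0$.}

The case $m=0$ is treated in part 1 of the Appendix. For $m>0$, first let $C$ be Gaussian. For $x,y=O(\eta)$ and $\eta\to0$, Eq.~(\ref{roots}) gives, up to $O(\eta^2)$,
\begin{equation}
\begin{gathered}
d=2(x\gamma_0+y\chi_0),\qquad d_-=2y\chi_0,\\
d_+=\alpha_0+2x(\gamma_0-\alpha_0).
\end{gathered}
\end{equation}
The function $G$ is smooth at $\alpha_0$, and $f(n)=n+\ell(n)+O(n^2)$. Also $|\ell(p)-\ell(q)|\le\ell(|p-q|)$ for small $p,q\ge0$. Equation~(\ref{Iclosed}) therefore becomes
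\begin{equation}
\mathcal I=\frac{\gamma_0}2[\ell(x+my)-\ell(my)]+{\rm const}\cdot x+O(\eta^2\ln\eta).
\label{Ismall}
\end{equation}
In Eq.~(\ref{I3}) the terms linear in $x$ cancel, and so do the terms in $\eta\ln\eta$. Uniformly in $\tau$,
\begin{equation}
I_3=\frac{\gamma_0}2\,\eta\,\Phi_m(\tau)+O(\eta^2\ln\eta).
\label{late}
\end{equation}
Part 2 of the Appendix proves Eq.~(\ref{late}) for non-Gaussian $C$.

The function $\Phi_m$ is symmetric about $\tau=1/2$ and satisfies
\begin{equation}
\begin{gathered}
\Phi_m(0)=0,\qquad\Phi_m(1/2)=\ln2-f(m),\\
\Phi_m''=\frac{m^2-w(1-m)^2}{w[m+w(1-m)^2]}.
\end{gathered}
\end{equation}
On $(0,1/2)$, the derivative $\Phi_m'$ thus rises from $-\infty$, possibly falls, and ends at zero. So $\Phi_m$ either decreases throughout, or decreases and then increases. For $m\ge m_*$ it is negative on $(0,1/2)$. For $m<m_*$ it is negative on $(0,\tau_*)$ and positive on $(\tau_*,1/2]$.

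Fix $\epsilon>0$. By Eq.~(\ref{late}), at all late steps with $|\Phi_m(\tau_L)|>\epsilon$, the TMI has the sign of $\Phi_m(\tau_L)$. The remaining steps have a density that vanishes with $\epsilon$, because $\Phi_m$ has finitely many zeros and the phases are equidistributed. Hence $F$ is the fraction of phases $\varphi$ with $\Phi_m(\cos^2\varphi)<0$. This is Eq.~(\ref{F}).

No collision angle appears in Eq.~(\ref{F}). Non-Markovianity changes the decay rate and the oscillation frequency through $\lambda_+$, but it does not change how often the information is scrambled. The TMI itself decays exponentially, as does all the information left in the system. Their ratio decays only as $1/L$: for fixed $\tau$, Eq.~(\ref{Ismall}) gives $I_3/I_2(A{:}BC)\simeq\Phi_m(\tau)/\ln(1/\eta)$.

A small mismatch is easily missed in a finite simulation. For $\tau\ll m<1$,
\begin{equation}
\frac{\Phi_m(\tau)}\tau=m\ln\frac{\tau}{e\,m^{1/m-1}}+O(\tau/m).
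\end{equation}
Since the zero is unique, $\tau_*\sim e\,m^{1/m-1}$ as $m\to0$. Thus $F$ is positive, but vanishes faster than any power of $m$.

\subsection{Mixed environment}

For $|V_E|>1$, define
\begin{equation}
K=\frac12\int_0^1\!(1-\kappa)\tr\{R^{-1}PR^{-1}[(1+\kappa)P-2Q]\}\,du.
\end{equation}
This number depends only on the initial states.

{\bf Result 2.} {\it Let $C$ be Gaussian and $K\ne0$. For all angles, $I_3$ has the sign of $K$ at every sufficiently late active step. For generic angles, $F=1$ if $K<0$ and $F=0$ if $K>0$.}

Indeed, $R^{-1}$ is now bounded on $0\le u\le1$. Hence $Y^{-1}X=I+\eta R^{-1}(P-Q)+O(\eta^2)$ uniformly in $u$, and
\begin{equation}
\Psi(X)=w\eta^2\tr\{[R^{-1}(P-Q)]^2\}+O(w\eta^3).
\end{equation}
The same holds for $X'$, with $\kappa P$ in place of $P$. Subtracting and integrating gives $I_3=w\eta^2[K+O(\eta)]$ uniformly in $\tau$. For generic angles the active steps have density one, which completes the proof.

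For a thermal environment $V_E=bI$, both $P$ and $R$ are diagonal in the eigenbasis of $i\Omega$. The diagonal entries of $Q$ in this basis are $2n_C+1\pm u$. We find
\begin{equation}
\begin{gathered}
K=\frac{\alpha_0}2\,[4(n_B-n_C)J_1-\alpha_0J_2],\\
J_k=\int_{-1}^1\frac{du}{(a-u)^k(b+u)^2}.
\end{gathered}
\end{equation}
Therefore $K<0$ if and only if
\begin{equation}
n_C>n_B-n_B(n_B+1)J_2/J_1.
\end{equation}
Only the photon number of $C$ enters. Since $J_2/J_1>1/(a+1)$, the threshold is below $n_B/2$ at every nonzero temperature. As $b\to\infty$ it tends to $n_B-1/[2\ln(1+1/n_B)]$, which is negative for $n_B\le1/3$. A hot enough environment then scrambles the information even when $C$ starts in the vacuum.

\subsection{Scrambling at all times}

We call scrambling {\it permanent} if $I_3(\eta,\tau)<0$ on all of $(0,1)^2$. Equivalently, the TMI is negative at every active step for every choice of angles. Define
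\begin{equation}
\Delta(u)=4\alpha\chi-\gamma(\alpha+2\beta+s).
\end{equation}
The terms in $s^2$ cancel, so $\Delta$ is affine in $u^2$.

{\bf Result 3.} {\it (i) Let $C$ be a pure Gaussian state and let $V_E$ be arbitrary. Permanent scrambling requires
\begin{equation}
\Delta(1)=4\alpha_0\chi_0-\gamma_0(\alpha_0+2\beta_0)\ge0.
\label{perm}
\end{equation}
If $2\beta_0>\alpha_0$ and $\Delta(0)\ge0$, this condition is also sufficient. (ii) Let $C$ be thermal and let the environment be the vacuum. Then scrambling is permanent if and only if $n_C\ge m_*n_B$.}

The proofs are in parts 3 and 4 of the Appendix. We now apply this result to the environments of Ref.~\cite{li2022}.

{\it Vacuum and thermal environments.} For $V_E=bI$ and a squeezed vacuum in $C$,
\begin{equation}
\Delta(0)=ab(2\beta_0-\alpha_0)=4ab\,[n_C(2n_B+1)-n_B^2].
\end{equation}
Both side conditions of (i) therefore hold when $n_C\ge n_B/2$. For $b=1$ we have $\Delta(1)=8n_B[n_C(2n_B+3)-n_B(n_B+2)]$, and $\Delta(1)\ge0$ implies $n_C>n_B/2$. In a vacuum environment, scrambling is thus permanent if and only if
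\begin{equation}
n_C\ge\frac{n_B(n_B+2)}{2n_B+3}.
\end{equation}
For $n_C=n_B$ and any $b$, we have $\Delta(1)=\alpha_0\gamma_0>0$. Scrambling is then permanent at every temperature.

{\it Squeezed environment.} Let $C$ and the environment be squeezed vacua with $n_C=n_E=n_B$, and let their squeezing angles differ by $\delta\phi\in[0,\pi]$. This is the setting of Fig.~3(b) of Ref.~\cite{li2022}, with $\xi_{AB}$ and $\xi_C$ normalized as in the appendix of that paper. Then $\beta_0=\gamma_0=\alpha_0$, and
\begin{equation}
m=1-\cos\delta\phi,\qquad\Delta=\alpha\alpha_0(4m-3).
\end{equation}
Results 1 and 3 give the classification in Table~\ref{tab}. It does not depend on the squeezing strength.

\begin{table}[h]
\caption{Regimes for squeezed states with equal photon numbers. Here $\phi_1=\arccos(1-m_*)\approx45.1^\circ$ and $\phi_2=\arccos(1/4)\approx75.5^\circ$. The values of $F$ refer to generic collision angles.}
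\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Angle difference&Scrambling\\\hline
$\delta\phi=0$&never\\
$0<\delta\phi<\phi_1$&recurrent, with $0<F<1$\\
$\phi_1\le\delta\phi<\phi_2$&$F=1$, but not permanent\\
$\phi_2\le\delta\phi\le\pi$&permanent
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Alternating environment.} Keep equal photon numbers, but let the environmental modes alternate between $\delta\phi=0$ and $\delta\phi=\pi$. If the latter carry total weight $p$ in Eq.~(\ref{Veff}), then $\chi_0=2p\alpha_0$ and $\Delta=\alpha\alpha_0(8p-3)$. Every active step with $p\ge3/8$ is therefore scrambled.

Reference~\cite{li2022} also considers a thermal $C$ with $n_C=n_B$. In that case $X=Y$, so Eq.~(\ref{Psi}) is negative for every environment and every $0<\tau<1$. This remains true at $\eta=1$, so the negativity in that example does not require dissipation. For a pure $C$, in contrast, $I_3=0$ at $\eta=1$, and all negativity is due to the environment.

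\subsection{Maximal scrambling}

Every state obeys $I_3\ge-I_2(A{:}BC)\ge-2S(A)$. In the present model, dissipation can approach exactly half of this value.

{\bf Result 4.} {\it Let $C$ be a pure Gaussian state and let the $V_j$ be arbitrary. At every step,
\begin{equation}
I_3>-S(A).
\label{bound}
\end{equation}
For any angles and any fixed active step, the infimum of $I_3$ over squeezed vacuum states of $C$ and of the environment equals $-S(A)$.}

Only active steps need a proof. Fix $u$. Since $C$ is pure, $|Q|=s=|\sqrt\kappa P|$. There is thus a unit vector $v$ with $Q_v\le\sqrt\kappa P_v$, where $U_v=v^\dagger Uv$.

For positive $U$, the ratio $|U|/U_v$ is a Schur complement. It is monotone in $U$ and homogeneous of degree one. From $\kappa X\le X'\le X$ we obtain
\begin{equation}
\frac{|\tau X+\bar\tau Y|}{|\tau X'+\bar\tau Y|}\ge\frac{\tau X_v+\bar\tau Y_v}{\tau X'_v+\bar\tau Y_v},\qquad
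\frac{|X'|}{|X|}\ge\kappa\frac{X'_v}{X_v}.
\end{equation}
The first inequality also holds with $\tau$ and $\bar\tau$ exchanged. Multiplying the three gives
\begin{equation}
\Psi(X)-\Psi(X')\ge\ln\kappa+\psi(X_v/Y_v)-\psi(X_v'/Y_v).
\end{equation}
Now $X_vX_v'>(\sqrt\kappa P_v+\zeta R_v)^2\ge Y_v^2$. By Eq.~(\ref{sign}), the right-hand side exceeds $\ln\kappa$. Integration over $u$ proves Eq.~(\ref{bound}).

For tightness, take $V_C=\diag(q,1/q)$ and $V_E=\diag(1/q,q)$, and let $q\to\infty$. For a single output mode, Eq.~(\ref{roots}) gives $W\sim yzq^2$ and $d-W=O(q)$. Hence $d_-\to\alpha_0$ and $d_+/d\to1$. For $y=0$, it gives $d_-=0$, $d\to\infty$ and $d_+/d\to1$. At large $d$ we have $G(d)=\frac12\ln d+{\rm const}+o(1)$, so
\begin{equation}
I_2(A{:}B),\ I_2(A{:}C)\to0,\qquad I_2(A{:}BC)\to S(A).
\end{equation}
In this limit neither mode alone carries any information about $A$, while the pair keeps half of the initial amount $2S(A)$.

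\section{Summary}
\label{summary}

We have reduced the CM of Ref.~\cite{li2022}, including its memory, to one complex amplitude. For a pure environment and generic angles, scrambling occurs exactly when mode $C$ and the environment are mismatched. It then occupies the fraction (\ref{F}) of all steps, whatever the non-Markovianity. For a mixed environment, the sign of one integral decides the late-time behavior. We have also found sharp thresholds for permanent scrambling and the tight bound $I_3>-S(A)$.

The reduction requires the two dissipative channels to be identical. Within that setting, we have not settled the boundary case $K=0$, the late-time sign for a non-Gaussian $C$ in a mixed environment, or the boundary of permanent scrambling when the side conditions of Result 3 fail.

\section*{APPENDIX}

\subsection*{1. Matched states}

For $m=0$ we have $Q=R$ and $W=0$. Put $D(x)=|xP+(1-x)R|$, so that $D(0)=s$ and $D(1)=\alpha$. Equation~(\ref{roots}) gives $d_-=0$ and $s+d_+=D(1-x)$. With $x=\eta\tau$, $y=\eta\bar\tau$ and $z=1-\eta$,
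\begin{equation}
I_3=\frac12\int_0^1\ln\frac{D(1)D(x)D(y)D(z)}{D(0)D(1-x)D(1-y)D(1-z)}\,du.
\end{equation}
Let $\sigma_{1,2}$ now denote the eigenvalues of $R^{-1}P$. Then $D(x)=s\prod_i[1+(\sigma_i-1)x]$, and the integrand is $\Theta(\sigma_1)+\Theta(\sigma_2)$, where
\begin{equation}
\Theta(\sigma)=\ln\sigma+\sum_{p=x,y,z}\ln\frac{1-p+p\sigma}{p+(1-p)\sigma}=-\Theta(1/\sigma).
\end{equation}
This is the third difference of $p\mapsto\ln[1+(\sigma-1)p]$ at $p=0$, with increments $x,y,z$. Hence
\begin{equation}
\Theta(\sigma)=\int_0^x\!\!\int_0^y\!\!\int_0^z\frac{2(\sigma-1)^3\,dp_3\,dp_2\,dp_1}{[1+(\sigma-1)(p_1+p_2+p_3)]^3}.
\end{equation}
For $0\le p\le1$, the ratio $(\sigma-1)/[1+(\sigma-1)p]$ increases strictly with $\sigma>0$. So $\Theta$ is strictly increasing. Since $\sigma_1\sigma_2=\alpha/s>1$, we conclude that $\Theta(\sigma_1)>\Theta(1/\sigma_2)=-\Theta(\sigma_2)$. Thus $I_3>0$.

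\subsection*{2. Non-Gaussian states of mode $C$}

Let $\rho^{\rm G}$ be the Gaussian state with the first and second moments of $\rho$. The difference $\delta(\rho)=S(\rho^{\rm G})-S(\rho)$ equals the relative entropy of $\rho$ with respect to $\rho^{\rm G}$. It therefore cannot increase under a Gaussian channel \cite{genoni}.

Let $\rho'$ be the state of $C$ after its attenuator. For $X=B,C$, the maps $\rho'\mapsto\rho_{AX}\mapsto\rho_X$ are Gaussian channels. Hence $I_2(A{:}X)$ exceeds its value for the Gaussian input by $\delta(\rho_{AX})-\delta(\rho_X)$, which lies in $[0,\delta(\rho')]$. The term $I_2(A{:}BC)$ does not depend on the state of $C$. Thus
\begin{equation}
0\le I_3-I_3^{\rm G}\le2\delta(\rho').
\end{equation}

It remains to bound $\delta(\rho')$ for a pure environment. Applying the same squeezing to both inputs of a real BS commutes with the BS, and it keeps $\langle\hat n^2\rangle$ finite. We may therefore take the environment to be the vacuum. Let $\rho$ be the zero-mean input in this frame, and let $n$ be its photon number.

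We use the known identity \cite{lupu}
\begin{equation}
\tr\rho'^2=\tr[(\rho\otimes\rho)(1-2\eta)^{\hat n_-}],
\end{equation}
where $\hat n_-$ counts photons in the mode $(\hat a_1-\hat a_2)/\sqrt2$ of the two copies. Here $\langle\hat n_-\rangle=n$ and $\langle\hat n_-^2\rangle\le\langle(\hat n_1+\hat n_2)^2\rangle<\infty$. So $\tr\rho'^2=1-2\eta n+O(\eta^2)$.

The largest eigenvalue $p$ of $\rho'$ obeys
\begin{equation}
1-\eta n\le\langle0|\rho'|0\rangle\le p\le\sqrt{\tr\rho'^2},
\end{equation}
which gives $1-p=\eta n+O(\eta^2)$. Consequently
\begin{equation}
S(\rho')\ge\ell(p)+\ell(1-p)=f(\eta n)+O(\eta^2\ln\eta).
\end{equation}
On the other hand, $S(\rho'^{\rm G})\le f(\eta n)$, because a thermal state maximizes the entropy at fixed photon number. Hence $\delta(\rho')=O(\eta^2\ln\eta)$, and Eq.~(\ref{late}) follows.

\subsection*{3. Permanent scrambling for pure $C$}

{\it Necessity.} Set $\tau=1/2$ and let $z=1-\eta\to0$. For any $0\le p=O(z)$, we have $G(p)=\frac p4\ln(1/z)+O(z)$.

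For $x=y=\eta/2$, Eq.~(\ref{roots}) gives $d=(\alpha_0+2\beta_0)/4+O(z)$, $d_+=d+O(z)$, and
\begin{equation}
d_-=\frac{4\alpha_0\chi_0z}{\alpha_0+2\beta_0}+O(z^2).
\end{equation}
For $x=\eta$ and $y=0$, it gives $d=\alpha_0+O(z)$ and $d_++d_-=2\gamma_0z+O(z^2)$. Therefore
\begin{equation}
I_3=-\frac{\Delta(1)}{2(\alpha_0+2\beta_0)}\,z\ln\frac1z+O(z).
\end{equation}
If $\Delta(1)<0$, this is positive for small $z$.

{\it Sufficiency.} Since $\Delta$ is affine in $u^2$, the hypotheses give $\Delta\ge0$ on $[0,1]$. We show that $\Psi(X)<\Psi(X')$ for each $0<u<1$. Purity of $C$ means $|Q|=\kappa\alpha$, which implies
\begin{equation}
|\kappa P\pm Q|=\kappa|P\pm Q|.
\label{pure}
\end{equation}

We first reduce to $\tau=1/2$. The function $e^{\Psi(U)}$ is a polynomial of degree at most two in $w$. Its constant term is $1$, and its $w^2$ coefficient is $|U-Y|^2/(|U||Y|)$. By Eq.~(\ref{pure}) and $|X'|\ge\kappa^2|X|$, this coefficient is at least as large for $X$ as for $X'$. So $(e^{\Psi(X)}-e^{\Psi(X')})/w$ is nondecreasing in $w$. It suffices to treat $w=1/4$, where the claim reads
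\begin{equation}
|X'+Y|^2|X|-|X+Y|^2|X'|>0.
\label{goal}
\end{equation}

Put $k=1/\kappa-1>0$, $\Sigma=\alpha+2\beta+s$, $H=\chi+\zeta\nu$ and $T=|X+Y|$. Using Eq.~(\ref{pure}),
\begin{equation}
\begin{aligned}
|X|&=\alpha+2\zeta\gamma+\zeta^2\nu,\\
T&=\Sigma+4\zeta\gamma+4\zeta H,\\
|X'|/\kappa^2&=|X|+k\zeta[2(\gamma+\zeta\nu)+k\zeta\nu],\\
|X'+Y|/\kappa&=T+4k\zeta H.
\end{aligned}
\end{equation}
The left-hand side of Eq.~(\ref{goal}) is $\kappa^2k\zeta\,\mathcal E$, with
\begin{equation}
\mathcal E=2T[4H|X|-(\gamma+\zeta\nu)T]+k\zeta[16H^2|X|-\nu T^2].
\end{equation}
Expanding in powers of $\zeta$ gives
\begin{equation}
\begin{aligned}
4H|X|-(\gamma+\zeta\nu)T&=\Delta+\zeta\Delta_1,\\
4H(\gamma+\zeta\nu)-\nu T&=\Delta_2,
\end{aligned}
\end{equation}
where $\Delta_1=4\gamma(\chi-\gamma)+\nu(4\alpha-\Sigma)$ and $\Delta_2=4\gamma\chi-\nu\Sigma$. With $T'=2T+4k\zeta H$, it follows that
\begin{equation}
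\mathcal E=T'(\Delta+\zeta\Delta_1)+k\zeta T\Delta_2.
\end{equation}

Let $\Gamma=\gamma^2-\alpha\nu$, which is nonnegative by Eq.~(\ref{amgm}). Substituting $\gamma\Sigma=4\alpha\chi-\Delta$ gives
\begin{equation}
\gamma\Delta_1=\nu\Delta+4(\chi-\gamma)\Gamma,\qquad\gamma\Delta_2=\nu\Delta+4\chi\Gamma.
\end{equation}
Therefore
\begin{equation}
\begin{aligned}
\gamma\mathcal E={}&\Delta\,[T'(\gamma+\zeta\nu)+k\zeta\nu T]\\
&+4\zeta\Gamma\,[T'(\chi-\gamma)+kT\chi].
\end{aligned}
\end{equation}
The first bracket is positive. The second is positive if $\chi\ge\gamma$. If $\chi<\gamma$, we use $T'\le(2+k)T$ to bound it from below by
\begin{equation}
T[(2+2k)\chi-(2+k)\gamma]=\frac{T}{2s}[\Delta+\gamma(2\beta_0-\alpha_0)],
\end{equation}
which is again positive.

Finally, $\Delta$ and $\Gamma$ cannot both vanish. If $\Gamma=0$, then $R\propto P$, and comparing imaginary parts gives $R=P$. In that case $\Delta=\alpha(2\beta_0-\alpha_0)>0$. Hence $\mathcal E>0$, which proves Eq.~(\ref{goal}).

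\subsection*{4. Permanent scrambling for thermal $C$}

Here $m=n_C/n_B$. If $m<m_*$, then $\Phi_m(1/2)>0$, and $I_3>0$ at $\tau=1/2$ and small $\eta$ by Eq.~(\ref{late}), or by part 1 if $m=0$.

Now let $m\ge m_*$. All matrices are diagonal in the eigenbasis of $i\Omega$, and their two entries are exchanged by $u\to-u$. Equation~(\ref{Psi}) thus becomes a scalar integral over $-1<u<1$. Substituting $1+u=2\eta v$, the entries are
\begin{equation}
\begin{gathered}
X=2(n_B+v),\qquad Y=2(n_C+v),\\
X'=2v\Big[1-\eta+\eta\,\frac{1-u}{a-u}\Big]<2v.
\end{gathered}
\end{equation}
Since $\psi$ decreases strictly on $(0,1]$,
\begin{equation}
\begin{gathered}
I_3<\eta\int_0^{1/\eta}\Xi(v)\,dv,\\
\Xi(v)=\psi\Big(\frac{n_B+v}{n_C+v}\Big)-\psi\Big(\frac v{n_C+v}\Big).
\end{gathered}
\end{equation}
Explicitly,
\begin{equation}
\Xi=\ln\frac{v\,(v+\tau n_B+\bar\tau n_C)(v+\bar\tau n_B+\tau n_C)}{(v+n_B)(v+\tau n_C)(v+\bar\tau n_C)},
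\end{equation}
and integration gives $\int_0^\infty\Xi\,dv=n_B\Phi_m(\tau)\le0$.

By Eq.~(\ref{sign}), $\Xi$ has the sign of $v(n_B-2n_C)-n_C^2$. It is negative at small $v$ and changes sign at most once. Every integral of $\Xi$ from $0$ to a finite limit is therefore nonpositive, and $I_3<0$.

\end{document}
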